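\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\wid}{\widetilde}
\newcommand{\curl}{{\rm curl}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Rt}{{\rm Re}\,}
\newcommand{\0}{\bm{0}}

\begin{document}

\title{\bf A short convergence proof for a PML method for time-domain
electromagnetic scattering problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, a short proof is given of the theorem of Wei, Yang and Zhang on the
exponential convergence of their spherical perfectly matched layer (PML) for the
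time-domain Maxwell equations. Since the layer comes from a real coordinate stretching,
a change of variables turns the truncated PML problem into the ordinary Maxwell system
in a larger, perfectly conducting ball. Once the product of the thickness and the
absorbing parameter reaches an explicit threshold, no wave arrives at the outer wall
before the final time, and the error is zero. Below the threshold, the error estimate
follows from the energy inequality. The resulting bound needs only the $L^1$-norm in time
of the source, and its constant is independent of the final time, the thickness, the
absorbing parameter and the obstacle.
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the scattering of transient electromagnetic waves by a bounded
perfect conductor, and its approximation by the perfectly matched layer (PML) method of
Wei, Yang and Zhang \cite{WYZ2020}. Our aim is to prove their main result,
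\cite[Theorem 5.5]{WYZ2020}, by elementary means.

The PML technique goes back to B\'erenger \cite{Berenger1994}. For the scalar wave
equation, time-domain error estimates were obtained in \cite{DJ2006} by the
Cagniard--de Hoop method, in \cite{Chen2009,CW2012} for circular and uniaxial layers,
and in \cite{BK2021} for waveguides. A simplified two-dimensional analysis, based on
explicit solutions, can be found in \cite{BV2026}. The layers in these works correspond
to complex coordinate stretchings which depend on the frequency.

For the three-dimensional Maxwell equations on a time interval $(0,T)$, a real
stretching was introduced in \cite{WYZ2020}, with the Laplace variable replaced by the
fixed number $s_1=1/T$. The convergence proof given there combines bounds for the
electric-to-magnetic (EtM) Calder\'on operator, stability estimates in the truncated
domain and in the layer, and decay estimates for the stretched dyadic Green's function.
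The same authors later treated a uniaxial layer by a different argument, which compares
the exact and the truncated EtM operators \cite{WYZ2021}. The real stretching has also
been used for rectangular waveguides \cite{CLW2020}. All three analyses pass through
the Laplace domain.

Our proof stays in the time domain. Let the layer have thickness $d$, absorbing parameter
$\sigma_0$ and a profile of degree $m$, and let $c=(\vep\mu)^{-1/2}$ be the wave speed.
Undoing the stretching turns the layer into a shell of the background medium of thickness
$d+T\sigma_0d/(m+1)$. If $\sigma_0d\sqrt{\vep\mu}\ge m+1$, this exceeds $cT$, so the outer
boundary is never reached and the method is exact. Otherwise, the exponential factor
$e^{-\sigma_0d\sqrt{\vep\mu}/2}$ in the estimate is bounded from below, and it is enough
to bound the two solutions separately. One weighted energy inequality serves both cases.

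The tools are classical. The behavior of Maxwell's equations under a change of variables
is well known (see \cite{WP1996} and \cite[Section 3.9]{Monk2003}) and is used in
\cite{WYZ2020} to derive the PML equations. That a real transformation gives a lossless
layer representing compressed exterior space was pointed out in \cite{Shyroki2006}.
Weighted energies are a standard way to prove finite propagation speed; see
\cite{Spitz2019} for Maxwell's equations with a perfectly conducting boundary. It is also
common knowledge that a sufficiently distant wall does no harm on a finite time interval.
Our contribution is the observation that, for $s_1=1/T$, these facts already yield the
convergence theorem, in a stronger form. We are not aware of an earlier proof along
these lines. No result of \cite{WYZ2020} is used.

The paper is arranged as follows. Section \ref{sec2} fixes the function spaces.
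The scattering problem and its energy inequality are given in Section \ref{sec3}, and
the PML problem and the change of variables in Section \ref{sec4}. The convergence theorem
is proved in Section \ref{sec5}, and Section \ref{sec6} contains concluding comments.

\section{Sobolev spaces}\label{sec2}

For an open set $D\subset\R^3$, write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner
product and the norm of $L^2(D)^3$. Let
\[
H(\curl,D):=\{\bm u\in L^2(D)^3:\ \nabla\times\bm u\in L^2(D)^3\}
\]
carry the graph norm, and let $H_0(\curl,D)$ be the closure of $C_0^\infty(D)^3$ in it.
The sets $D$ below have compact Lipschitz boundaries. For such sets, smooth fields are dense
in $H(\curl,D)$, and $H_0(\curl,D)$ consists of the fields with $\bm n\times\bm u=\0$ on
$\pa D$, where $\bm n$ is the unit normal (see \cite[Section 3.5]{Monk2003}).

Let $w$ be a smooth real function with $w$ and $\nabla w$ bounded. Then
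\begin{equation}\label{green}
(\nabla\times\bm v,w\bm u)_D-(\bm v,w\nabla\times\bm u)_D=(\bm v,\nabla w\times\bm u)_D
\end{equation}
for all $\bm u\in H_0(\curl,D)$ and $\bm v\in H(\curl,D)$. Indeed, for
$\bm u\in C_0^\infty(D)^3$ this is the definition of the weak curl of $\bm v$, tested
with $w\bm u$, and the general case follows by density.

\section{The scattering problem}\label{sec3}

Let $B_a:=\{x\in\R^3:|x|<a\}$, and let the obstacle $\Om$ be a bounded Lipschitz domain with
$\overline\Om\subset B_R$. Put $\Om_a:=B_a\setminus\overline\Om$ and
$\Om_\infty:=\R^3\setminus\overline\Om$. The permittivity $\vep$ and the permeability $\mu$
are positive constants, and $c:=(\vep\mu)^{-1/2}$. Throughout the paper, the current density
$\bm J$ belongs to $H^1(0,T;L^2(\Om_R)^3)$, vanishes at $t=0$, and is extended by zero
outside $B_R$. For $R<a\le\infty$ consider the problem
\begin{equation}\label{maxwell}
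\begin{cases}
\nabla\times\bm E+\mu\,\pa_t\bm H=\0&\text{in }\Om_a\times(0,T),\\
\nabla\times\bm H-\vep\,\pa_t\bm E=\bm J&\text{in }\Om_a\times(0,T),\\
\bm n\times\bm E=\0&\text{on }\pa\Om_a\times(0,T),\\
\bm E(\cdot,0)=\bm H(\cdot,0)=\0&\text{in }\Om_a.
\end{cases}
\end{equation}
Solutions are understood in the class
\begin{equation}\label{class}
\begin{aligned}
\bm E&\in L^2(0,T;H_0(\curl,\Om_a))\cap H^1(0,T;L^2(\Om_a)^3),\\
\bm H&\in L^2(0,T;H(\curl,\Om_a))\cap H^1(0,T;L^2(\Om_a)^3).
\end{aligned}
\end{equation}
Their existence is standard. The operator
$(\bm u,\bm v)\mapsto(\vep^{-1}\nabla\times\bm v,-\mu^{-1}\nabla\times\bm u)$ with domain
$H_0(\curl,\Om_a)\times H(\curl,\Om_a)$ is skew-adjoint for the $L^2$ inner product with
weights $\vep$ and $\mu$. It therefore generates a unitary group, and Duhamel's formula gives
a solution in the class \eqref{class} for a source that is $H^1$ in time
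(see \cite[Sections 1.10 and 4.2]{Pazy1983}).

The scattering problem is the case $a=\infty$. Its radiation condition holds automatically,
by \eqref{speed} below. In \cite{WYZ2020} the convergence theorem is stated for the equivalent
problem in $\Om_R$ with the exact transparent boundary condition on $\pa B_R$. That problem is
uniquely solvable \cite[Theorem 3.1]{CN2008} and, by the construction of the boundary
condition, its solution is the restriction to $\Om_R$ of the solution of the scattering
problem. We may thus work with \eqref{maxwell} alone.

The next lemma contains all the estimates for Maxwell's equations that we need.

\begin{lemma}\label{lem-energy}
Let $R<a\le\infty$ and let $(\bm E,\bm H)$ solve \eqref{maxwell}. Then, for $0\le t\le T$,
\begin{gather}
\|\bm E(t)\|_{\Om_a}+\|\bm H(t)\|_{\Om_a}\le C_1\|\bm J\|_{L^1(0,T;L^2(\Om_R)^3)},
\label{energy}\\
\bm E(x,t)=\bm H(x,t)=\0\quad\text{for a.e. }x\in\Om_a\text{ with }|x|>R+ct,\label{speed}
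\end{gather}
where $C_1:=2\vep^{-1/2}(\vep^{-1/2}+\mu^{-1/2})$. In particular, the solution of
\eqref{maxwell} is unique.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a smooth nondecreasing function on $\R$, constant on $(-\infty,R]$, with
$\chi$ and $\chi'$ bounded. The weight $w(x,t):=\chi(|x|-ct)$ is smooth for $t\ge0$ and
satisfies $\pa_tw=-c|\nabla w|$. Set $W:=\vep|\bm E|^2+\mu|\bm H|^2$, so that
$2|\bm E||\bm H|\le cW$. By \eqref{class}, the integral $\int_{\Om_a}wW\,dx$ is absolutely
continuous in $t$, and it vanishes at $t=0$. Using \eqref{maxwell} and then \eqref{green},
we find for a.e.\ $t$ that
\begin{align}
\frac{d}{dt}\int_{\Om_a}wW\,dx
&=\int_{\Om_a}W\pa_tw\,dx+2\Rt\big[(\nabla\times\bm H-\bm J,w\bm E)_{\Om_a}
  -(\bm H,w\nabla\times\bm E)_{\Om_a}\big]\nonumber\\
&=-\int_{\Om_a}cW|\nabla w|\,dx+2\Rt(\bm H,\nabla w\times\bm E)_{\Om_a}
  -2\Rt(w\bm J,\bm E)_{\Om_a}\nonumber\\
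&\le-2\Rt(w\bm J,\bm E)_{\Om_a}.\label{weighted}
\end{align}

First take $\chi\equiv1$, and let $N:=\max_{0\le t\le T}(\int_{\Om_a}W\,dx)^{1/2}$. Then
$\|\bm E(t)\|_{\Om_a}\le\vep^{-1/2}N$ and $\|\bm H(t)\|_{\Om_a}\le\mu^{-1/2}N$. Integrating
\eqref{weighted} gives $N^2\le2\vep^{-1/2}N\|\bm J\|_{L^1(0,T;L^2(\Om_R)^3)}$, and
\eqref{energy} follows.

Next take $\chi(\tau)=0$ for $\tau\le R$ and $\chi(\tau)=e^{-1/(\tau-R)}$ for $\tau>R$.
Now $w\bm J=\0$, so \eqref{weighted} forces $\int_{\Om_a}wW\,dx=0$ for all $t$. Since $w>0$
where $|x|>R+ct$, this proves \eqref{speed}.
\end{proof}

\section{The time-domain PML problem}\label{sec4}

In this section we recall the truncated PML problem of \cite{WYZ2020} and transform it
into \eqref{maxwell} with a finite radius $a$.

Let $\rho>R$, $d:=\rho-R$ and $\sigma_0>0$, let $m\ge1$ be an integer, and put $s_1:=1/T$.
With $r=|x|$, define
\[
\sigma(r):=\begin{cases}
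0,&r\le R,\\
\sigma_0\big((r-R)/d\big)^m,&R\le r\le\rho,\\
\sigma_0,&r\ge\rho,
\end{cases}
\qquad
\alpha(r):=1+s_1^{-1}\sigma(r),\qquad
\beta(r):=\frac1r\int_0^r\alpha(\tau)\,d\tau.
\]
Let $A(x)$ and $B(x)$ be the symmetric matrices given in the spherical frame
$(\bm e_r,\bm e_\theta,\bm e_\phi)$ by
\[
B:=\diag\{\alpha,\beta,\beta\},\qquad
A:=\diag\{\beta^{-2},(\alpha\beta)^{-1},(\alpha\beta)^{-1}\}=(\det B)^{-1}B.
\]
Both equal the identity in $B_R$. They are bounded and uniformly positive definite, because
$1\le\alpha,\beta\le1+\sigma_0T$. The truncated PML problem asks for $(\bm E^p,\bm H^p)$ in
the class \eqref{class}, with $a=\rho$, such that
\begin{equation}\label{pml}
\begin{cases}
\nabla\times\bm E^p+\mu(BA)^{-1}\pa_t\bm H^p=\0&\text{in }\Om_\rho\times(0,T),\\
\nabla\times\bm H^p-\vep(BA)^{-1}\pa_t\bm E^p=\bm J&\text{in }\Om_\rho\times(0,T),\\
\bm n\times\bm E^p=\0&\text{on }\pa\Om_\rho\times(0,T),\\
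\bm E^p(\cdot,0)=\bm H^p(\cdot,0)=\0&\text{in }\Om_\rho.
\end{cases}
\end{equation}
A solution exists for the same reason as in Section \ref{sec3}, with the weights
$\vep(BA)^{-1}$ and $\mu(BA)^{-1}$ in place of $\vep$ and $\mu$.

The stretching is the map $F(x):=\beta(|x|)x$. Since $(r\beta)'=\alpha$ is continuous and at
least $1$, it is a $C^1$ diffeomorphism of $\R^3$, and its Jacobian matrix is $B$. It is the
identity on $B_R$ and maps $\Om_\rho$ onto $\Om_{\wid\rho}$, where
\begin{equation}\label{radius}
\wid\rho:=\int_0^\rho\alpha(\tau)\,d\tau=R+d+\frac{\sigma_0d}{m+1}\,T.
\end{equation}
Let $G:=F^{-1}$. For a field $\bm u$ on $\Om_\rho$, define the field
$P\bm u:=(B^{-1}\bm u)\circ G$ on $\Om_{\wid\rho}$.

\begin{lemma}\label{lem-change}
If $(\bm E^p,\bm H^p)$ solves \eqref{pml}, then $(P\bm E^p,P\bm H^p)$ solves \eqref{maxwell}
with $a=\wid\rho$, and it coincides with $(\bm E^p,\bm H^p)$ in $\Om_R\times(0,T)$.
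\end{lemma}

\begin{proof}
We first verify the transformation rule
\begin{equation}\label{piola}
\nabla\times P\bm u=(A\,\nabla\times\bm u)\circ G,\qquad\bm u\in H(\curl,\Om_\rho).
\end{equation}
The Jacobian matrix $Q:=B^{-1}\circ G$ of $G$ is symmetric. Thus, in the Cartesian basis
$\{\bm e_j\}$, we have $\nabla G_j=Q\bm e_j$ and $P\bm u=\sum_j(u_j\circ G)\nabla G_j$.
For $f,g\in C^1$ the identity $\nabla\times(f\nabla g)=\nabla f\times\nabla g$ holds in the
sense of distributions, as one sees by mollifying $g$. Moreover,
$Q\bm\xi\times Q\bm\eta=(\det Q)Q^{-1}(\bm\xi\times\bm\eta)$ for all vectors $\bm\xi,\bm\eta$.
Hence, for smooth $\bm u$,
\[
\nabla\times P\bm u=\sum_{j=1}^3Q\big((\nabla u_j)\circ G\big)\times Q\bm e_j
=(\det Q)Q^{-1}\big((\nabla\times\bm u)\circ G\big),
\]
which is \eqref{piola} since $(\det Q)Q^{-1}=A\circ G$. Composition with $G$ and
multiplication by $A$ or $B^{-1}$ are bounded in $L^2$. So \eqref{piola} extends by density,
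and $P$ is bounded both in $L^2$ and in $H(\curl)$. As $P$ takes compactly supported fields
to compactly supported fields, it also maps $H_0(\curl,\Om_\rho)$ into
$H_0(\curl,\Om_{\wid\rho})$.

It follows that $(P\bm E^p,P\bm H^p)$ lies in the class \eqref{class} with $a=\wid\rho$ and
has zero initial values. Multiply the two differential equations in \eqref{pml} by $A$ and
compose them with $G$. By \eqref{piola} and the relations $A(BA)^{-1}=B^{-1}$ and
$(A\bm J)\circ G=\bm J$, they become the equations in \eqref{maxwell}. Finally,
$P\bm u=\bm u$ in $\Om_R$ for every $\bm u$.
\end{proof}

\section{Exponential convergence of the PML method}\label{sec5}

In this section, $(\bm E,\bm H)$ is the solution of the scattering problem, that is, of
\eqref{maxwell} with $a=\infty$, and $(\bm E^p,\bm H^p)$ is the solution of \eqref{pml}.
We begin by showing that the method is exact beyond a fixed threshold.

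\begin{lemma}\label{lem-exact}
If $\sigma_0d\sqrt{\vep\mu}\ge m+1$, then $(\bm E^p,\bm H^p)=(\bm E,\bm H)$ in
$\Om_R\times(0,T)$.
\end{lemma}

\begin{proof}
By \eqref{radius} we have $\wid\rho\ge R+d+cT>R+cT$. Hence, by \eqref{speed}, the field
$\bm E$ vanishes near $\pa B_{\wid\rho}$ for $0\le t\le T$. The restriction of
$(\bm E,\bm H)$ to $\Om_{\wid\rho}$ therefore solves \eqref{maxwell} with $a=\wid\rho$.
By Lemma \ref{lem-change} and uniqueness, it equals $(P\bm E^p,P\bm H^p)$, which is
$(\bm E^p,\bm H^p)$ in $\Om_R$.
\end{proof}

We now come to the main result. Its second estimate is \cite[Theorem 5.5]{WYZ2020}.

\begin{theorem}\label{thm-main}
Let $s_1=1/T$ and $C:=2C_1e^{(m+1)/2}$, a constant depending only on $\vep$, $\mu$ and $m$.
Then
\begin{equation}\label{main1}
\max_{0\le t\le T}\big(\|\bm E-\bm E^p\|_{\Om_R}+\|\bm H-\bm H^p\|_{\Om_R}\big)
\le Ce^{-\sigma_0d\sqrt{\vep\mu}/2}\|\bm J\|_{L^1(0,T;L^2(\Om_R)^3)}.
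\end{equation}
In particular, if $d\ge1$, $\bm J\in H^7(0,T;L^2(\Om_R)^3)$ and $\pa_t^j\bm J|_{t=0}=\0$
for $0\le j\le6$, then
\begin{multline}\label{main2}
\max_{0\le t\le T}\big(\|\bm E-\bm E^p\|_{\Om_R}+\|\bm H-\bm H^p\|_{\Om_R}\big)\\
\le C\,T^{9/2}d^2(1+\sigma_0T)^9e^{-\sigma_0d\sqrt{\vep\mu}/2}
\|\bm J\|_{H^7(0,T;L^2(\Om_R)^3)}.
\end{multline}
\end{theorem}

\begin{proof}
If $\sigma_0d\sqrt{\vep\mu}\ge m+1$, the left-hand side of \eqref{main1} is zero by
Lemma \ref{lem-exact}. Otherwise $2C_1\le Ce^{-\sigma_0d\sqrt{\vep\mu}/2}$. In this case,
apply \eqref{energy} to $(\bm E,\bm H)$ and, by Lemma \ref{lem-change}, to
$(P\bm E^p,P\bm H^p)$. The triangle inequality bounds the left-hand side of \eqref{main1} by
$2C_1\|\bm J\|_{L^1(0,T;L^2(\Om_R)^3)}$. Thus \eqref{main1} holds in both cases.

Under the additional assumptions, Taylor's formula gives
$\bm J(t)=\frac16\int_0^t(t-\tau)^3\pa_t^4\bm J(\tau)\,d\tau$. By Fubini's theorem and the
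Cauchy--Schwarz inequality,
\[
\|\bm J\|_{L^1(0,T;L^2(\Om_R)^3)}
\le\int_0^T\frac{(T-\tau)^4}{24}\|\pa_t^4\bm J(\tau)\|_{\Om_R}\,d\tau
\le\frac{T^{9/2}}{72}\|\pa_t^4\bm J\|_{L^2(0,T;L^2(\Om_R)^3)}.
\]
Since $d^2(1+\sigma_0T)^9\ge1$, the estimate \eqref{main2} follows from \eqref{main1} for
every $T>0$.
\end{proof}

\begin{remark}
All the hypotheses for \eqref{main2}, including $d\ge1$, are assumed in \cite{WYZ2020}.
That paper also assumes $\rho\le C_0d$ for a fixed constant $C_0$ and an $H^7$ bound for an
extension of $\bm J$ to $t>T$, and it takes $m=1$ to reach the stated exponent. These
conditions are not needed here.
\end{remark}

\begin{remark}
The threshold in Lemma \ref{lem-exact} does not depend on $T$, because $T$ is already built
into the coefficient $\alpha=1+T\sigma$. By Lemma \ref{lem-change}, the layer delays the
outgoing waves without dissipating their energy. In doing so it shortens radial wavelengths
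by the factor $\alpha$. Like the theorem of \cite{WYZ2020}, our result concerns the
continuous problem and says nothing about the cost of resolving these waves on a mesh.
\end{remark}

\section{Conclusions}\label{sec6}

The convergence theorem of \cite{WYZ2020} has been derived from a change of variables and
one weighted energy inequality. The argument removes the polynomial factors and the time
derivatives of the source from the error bound, and it shows that the error vanishes as soon
as $\sigma_0d\sqrt{\vep\mu}\ge m+1$.

The proof relies on the stretching being real and independent of the frequency, so it does
not cover layers of B\'erenger's type. The spherical shape plays little role, and we expect
the same reasoning to apply to the real layers studied in \cite{WYZ2021,CLW2020}.

\end{document}
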